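\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\begin{document}

\title[Semistable Higgs bundles on Sasakian manifolds]{Semistable Higgs bundles and arbitrary flat connections over compact Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correspondence of Biswas and Kasuya on a compact Sasakian manifold concerns semi-simple flat bundles. We extend it to all flat bundles, on every compact Sasakian manifold. The matching objects are semistable Higgs bundles with vanishing Chern numbers which admit a basic Hermitian metric and whose Higgs field may have a component in the Reeb direction. Neither the metric nor this component can be left out. We also describe all semistable basic Higgs bundles with vanishing Chern numbers, and prove that their moduli space is homeomorphic to the whole character variety.
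\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, semi-simple flat bundles correspond to polystable Higgs bundles with vanishing Chern classes. This is the outcome of work of Donaldson, Uhlenbeck--Yau, Hitchin, Corlette and Simpson \cite{Do,UY,Hi,Co,Si1}. For projective manifolds Simpson went further in two ways. He matched \emph{all} flat bundles with the \emph{semistable} Higgs bundles having vanishing Chern numbers \cite[Corollary 3.10]{Si2}, and he showed that the two moduli spaces are homeomorphic \cite{Si3}. The first of these results also holds for K\"ahler manifolds, by a filtration theorem of Nie and Zhang \cite{NZ1}; see \cite{De}.

Now let $M$ be a compact connected Sasakian manifold of dimension $2n+1$, with contact form $\eta$ and Reeb field $\xi$. Biswas and Kasuya proved that semi-simple flat bundles on $M$ are equivalent to polystable basic Higgs bundles with trivial first and second basic Chern classes \cite{BK1}. The existence of a basic Hermitian metric is part of their definition of stability. In \cite{BK2} they went beyond semi-simple bundles when both $M$ and the bundles are quasi-regular; such bundles always carry basic Hermitian metrics. Wu and Zhang treated semi-simple projectively flat bundles \cite{WZ2}. Kasuya obtained a homeomorphism between the moduli spaces of simple and of stable objects, leaving the semistable case open \cite{Ka2}.

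The purpose of this paper is to prove both of Simpson's refinements on every compact Sasakian manifold. An \emph{extended Higgs bundle} is a basic holomorphic bundle $E$ with a basic $\End(E)$-valued $(1,0)$-form $\theta$ and a basic endomorphism $N$, such that
\begin{equation}\label{higgs}
\db\theta+N\,d\eta=0,\qquad \theta\wedge\theta=0,\qquad \db N=0,\qquad [\theta,N]=0.
\end{equation}
Basic Higgs bundles are the case $N=0$. We write $\nu_1(E)$ and $\nu_2(E)$ for the Chern numbers \eqref{nu}. In the presence of a basic Hermitian metric they are the integrals of $c_{1,B}(E)\wedge(d\eta)^{n-1}\wedge\eta$ and $2\,ch_{2,B}(E)\wedge(d\eta)^{n-2}\wedge\eta$. Our main result is the following (see Theorem \ref{main}).

\begin{thm}\label{A}
The category of all flat complex vector bundles over $M$ is tensor equivalent to the category of semistable extended Higgs bundles which admit a basic Hermitian metric and have $\nu_1=\nu_2=0$. The equivalence extends that of \cite{BK1} and identifies de Rham with Dolbeault cohomology. Under it, the basic Higgs bundles correspond exactly to the flat bundles which admit a basic Hermitian metric.
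\end{thm}

The Higgs bundles without a basic metric can be described as well (see Theorem \ref{nometric}).

\begin{thm}\label{B}
An extended Higgs bundle is semistable with $\nu_1=\nu_2=0$ if and only if it is filtered by sub-Higgs bundles whose successive quotients come from simple flat bundles. The category of these objects is equivalent to the category of pairs consisting of a flat bundle and a nilpotent endomorphism of it.
\end{thm}

In particular, a stable Higgs bundle with vanishing Chern numbers automatically has a basic Hermitian metric. These theorems also show that the literal analogue of Simpson's equivalence, with semistable basic Higgs bundles, is false (Proposition \ref{sharp}). If no basic metric is required, it fails on every $M$. If one is required, it fails on Heisenberg nilmanifolds of every dimension. For moduli spaces, however, the literal analogue is true (see Theorem \ref{moduli}).

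\begin{thm}\label{C}
The space of $S$-equivalence classes of semistable basic Higgs bundles of rank $r$ with $\nu_1=\nu_2=0$ is homeomorphic to $\Hom(\pi_1(M),{\rm GL}(r,\C))/\!/{\rm GL}(r,\C)$. Its Hitchin map is proper.
\end{thm}

Properness was proved in \cite{Ka2} under the assumption that all semi-simple bundles with the given basic structure are simple. We treat the moduli space only as a topological space.

The analytic core of the paper is Theorem \ref{filt}, a Sasakian version of the filtration theorems of \cite[Theorem 2]{Si2} and \cite{NZ1}. We obtain approximate Hermite--Einstein metrics from the results of \cite{NZ2,ZZZ} on the complex manifold $M\times S^1$; for ordinary Higgs fields on foliated manifolds compare \cite{WZ1}. We then extract the filtration from a flat limit, without using Hermite--Einstein metrics on reflexive sheaves. The passage to an equivalence of categories follows Simpson's method \cite[Section 3]{Si2} and uses a variant of Kasuya's almost-formality \cite{Ka1}. The metric hypothesis is removed by a Jordan decomposition of the Reeb action (Theorem \ref{jordan}). Equivariant structures and stability of basic bundles are also studied in the recent preprints \cite{GKO,Ha}. Theorem \ref{jordan} may overlap with them, and we claim no priority for it.

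\section{Sasakian manifolds and harmonic bundles}

We keep the above notation, with $n\ge1$, and refer to \cite{BG} for Sasakian geometry. Let $T^{1,0}$ be the CR structure and put $\omega=d\eta$. The Reeb flow $\varphi_s$ is isometric and preserves $\eta$ and $T^{1,0}$. On each local transversal to the flow, $\omega$ is a K\"ahler form, and basic forms are locally pulled back from such transversals. We denote the basic forms by $A_B^*=\bigoplus A_B^{p,q}$.

Let $\Lambda^{1,0}$ be the annihilator of $\C\xi\oplus T^{0,1}$. A frame $e_1,\dots,e_n$ of it is unitary if $\omega=\ii\sum e_l\wedge\overline e_l$. The contraction $\Lambda$ with $\omega$ satisfies $\Lambda\omega=n$. Since a basic $(2n+1)$-form is zero, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_M d\beta\wedge\omega^{n-k}\wedge\eta=0\qquad(\beta\in A_B^{2k-1}).
\end{equation}
Basic holomorphic functions on $M$ are constant, by the maximum principle.

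A \emph{basic holomorphic bundle} is a bundle $E$ with a flat partial connection along $\C\xi\oplus T^{0,1}$. Equivalently, it has basic holomorphic transition functions \cite{Ra}. The two components of the partial connection are written $\nabla_\xi$ and $\db$. A Hermitian metric $h$ is \emph{basic} if $\nabla_\xi$ preserves it. It then has a Chern connection, whose curvature $F_h$ is basic of type $(1,1)$.

Let $(H,D)$ be a flat bundle with a Hermitian metric $h$, and write $D=\nabla+\phi$ with $\nabla$ unitary and $\phi$ self-adjoint. We call $(H,D,h)$ a \emph{harmonic bundle} if $\nabla^*\phi=0$. We shall use the following results; see \cite{Co}, \cite[Theorem 4.2 and Section 7]{BK1} and \cite[Section 4]{Ka1}.

\begin{thm}\label{known}
A flat bundle admits a harmonic metric if and only if it is semi-simple. For a harmonic bundle $H$ the following hold.
\begin{enumerate}
\item The metric is basic. Write $\nabla=\partial+\db$ and $\phi=\theta+\theta^*$ by type. Then $(H,\db,\theta)$ is a basic Higgs bundle, which is stable if $(H,D)$ is simple.
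\item On $A_B^*(H)$, the operators $D'=\partial+\theta^*$ and $D''=\db+\theta$ anticommute, have square zero and satisfy the K\"ahler identities. Hence $D,D',D''$ have the same harmonic forms, and the Hodge decompositions and the $D'D''$-lemma hold.
\item The inclusion of $A_B^*(H)\oplus\eta\wedge A_B^*(H)$ in the de Rham complex $(A^*(M,H),D)$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

By (2), a map between harmonic bundles is flat if and only if it is a morphism of Higgs bundles, and its adjoint is then flat too. So its kernel and image are orthogonal direct summands.

\section{Extended Higgs bundles}

From now on, \emph{Higgs bundle} means extended Higgs bundle as in \eqref{higgs}. Morphisms are basic holomorphic maps commuting with $\theta$ and $N$. On tensor products, $\theta$ and $N$ act by the Leibniz rule. Put
\[
C^*(E)=A_B^*(E)\oplus\eta\wedge A_B^*(E),\qquad D''=\db+\theta+\eta N,
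\]
where $\db$ is extended by the rule $\db\eta=\omega$. The equations \eqref{higgs} express the vanishing of the curvature of $D''$. The cohomology of $(C^*(E),D'')$ is denoted by $H^*_{Dol}(E)$.

The endomorphism $N$ is always nilpotent. Indeed $\tr N^k$ is constant and $\db\tr(N^{k-1}\theta)=-\tr(N^k)\,\omega$, so $\tr N^k=0$ for $k\geq1$ by \eqref{stokes}.

The whole structure is recorded by the operator
\[
\DD s=(\nabla_\xi s,\ \db s,\ \theta s,\ Ns)
\]
on all sections of $E$. Its symbol is injective, because no nonzero real covector annihilates $\C\xi\oplus T^{0,1}$. Hence $\ker\DD$ is finite dimensional and consists of smooth sections. Fixing $p>2n+1$, we also have
\begin{equation}\label{ell}
\|s\|_{W^{1,p}}\le C(\|\DD s\|_{L^p}+\|s\|_{L^p}).
\end{equation}
Since $W^{1,p}\subset C^0$ is compact, this gives the following lemma.

\begin{lemma}\label{limit}
Let $b_j$ be continuous operators of order zero tending to $0$ uniformly, and let $s_j\ne0$ be $C^1$ sections with $(\DD+b_j)s_j=0$. Then a subsequence of $s_j/\|s_j\|_{C^0}$ converges uniformly to a nonzero element of $\ker\DD$.
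\end{lemma}

\subsection{Chern numbers and stability}

Choose any connection on $E$ extending the partial connection, with curvature $F$, and set
\begin{equation}\label{nu}
\nu_k(E)=\int_M\tr\Big(\frac{\ii}{2\pi}F\Big)^k\wedge\omega^{n-k}\wedge\eta,\qquad k=1,2,
\end{equation}
with $\nu_2=0$ if $n=1$. These numbers do not depend on the choice. Indeed, a variation $a$ of the connection is a section of $\Lambda^{1,0}\otimes\End(E)$, and the derivative of $\nu_k$ is a multiple of $\int\tr(a\wedge F^{k-1})\wedge\omega^{n-k+1}$. The integrand is a product of $n+1$ forms in the ideal generated by $\Lambda^{1,0}$, so it vanishes. The $\nu_k$ are additive in exact sequences of bundles.

A \emph{saturated subsheaf} $\F$ of $E$ is a sheaf of basic holomorphic sections which locally comes from a coherent subsheaf, with torsion-free quotient, on a transversal. Outside complex codimension two it is a subbundle. If this subbundle is preserved by $\theta$ and $N$, then $\F$ is a \emph{sub-Higgs sheaf}. For $k=\rk\F$, the sheaf $\det\F=(\bigwedge^k\F)^{**}$ is a basic holomorphic line bundle with a nonzero morphism to $\bigwedge^kE$. Put $\deg\F=\nu_1(\det\F)$. Degrees may be non-real, so we order $\C$ lexicographically, comparing real parts first.

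\begin{definition}
A Higgs bundle $E$ is \emph{semistable} if $\deg\F/\rk\F\le\deg E/\rk E$ for every sub-Higgs sheaf with $0<\rk\F<\rk E$. It is \emph{stable} if these inequalities are strict.
\end{definition}

If $E$ has a basic Hermitian metric, then so does $\det\F$, by Theorem \ref{jordan} below. In that case all degrees are real, and by the Poincar\'e--Lelong formula they agree with those of \cite{BH,BK1}.

\subsection{The complex manifold $M\times S^1$}

Let $X=M\times\R/\Z$, with circle coordinate $y$, and put $\zeta=\eta+\ii\,dy$. Since $d\zeta=\omega$, the bundle $\Lambda^{1,0}\oplus\C\zeta$ defines a complex structure on $X$. The Hermitian form $\omega_X=\omega+\ii\,\zeta\wedge\overline\zeta$ is Gauduchon, because $\partial\db\,\omega_X^n$ is a multiple of $\omega^{n+1}=0$.

A basic holomorphic bundle $E$ pulls back to a holomorphic bundle $\widetilde E$ on $X$. The equations \eqref{higgs} say exactly that
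\[
\Theta=\theta+N\zeta
\]
is a Higgs field on $\widetilde E$ in the usual sense. The commuting flows of $\xi$ and $\partial_y$ are holomorphic isometries and lift to $(\widetilde E,\Theta)$. The metrics invariant under both flows are the pull-backs of basic metrics. If a line bundle $L$ has a basic metric, then $\int_X\frac{\ii}{2\pi}F\wedge\omega_X^n=2n\,\nu_1(L)$.

For a metric $h$ on $\widetilde E$ put $K_h=\ii\Lambda_{\omega_X}(F_h+[\Theta,\Theta^*])$. If $h$ is basic, then
\begin{equation}\label{K}
K_h=\ii\Lambda(F_h+[\theta,\theta^*])+[N,N^*].
\end{equation}
We quote two results on Higgs bundles of degree zero over compact Gauduchon manifolds.

\begin{thm}[{\cite[Theorem 1.1]{NZ2}, \cite[Proposition 3.4]{ZZZ}}]\label{gaud}
\
\begin{enumerate}
\item Such a bundle is semistable if and only if for every $\delta>0$ it has a metric $h$ with $\sup|K_h|_h<\delta$.
\item For every metric $h_0$ and every $\epsilon>0$, the equation
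\begin{equation}\label{flow}
h^{-1}\partial_th=-K_h-\epsilon\log(h_0^{-1}h),\qquad h(0)=h_0,
\end{equation}
has a unique smooth solution, defined for all $t\ge0$.
\end{enumerate}
\end{thm}

\section{Basic Hermitian metrics}

Let $A$ be an endomorphism of a Higgs bundle $E$; its eigenvalues are constant. Replacing $\nabla_\xi$ by $\nabla_\xi+A$, and keeping $\db$, $\theta$ and $N$, gives another Higgs bundle $E_A$.

\begin{thm}\label{jordan}
Every Higgs bundle $E$ has a unique endomorphism $A=A(E)$ with real eigenvalues such that $E^u:=E_{-A}$ admits a basic Hermitian metric. Every morphism $f:E\to E'$ satisfies $A(E')f=fA(E)$.
\end{thm}

\begin{proof}
Let $\T$ be the closure of the Reeb flow in the isometry group of $M$. It is a torus preserving the Sasakian structure. For $t\in\T$, let $P_t$ be the space of bundle maps $E\to E$ which cover $t$ and commute with $\DD$. It is the kernel of an elliptic operator depending smoothly on $t$, so $\dim P_t$ is upper semicontinuous.

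Parallel transport along $\xi$ gives invertible elements $\Phi_s\in P_{\varphi_s}$. Thus the open set where $\dim P_t$ is minimal is invariant under the dense subgroup $\{\varphi_s\}$, and so it is all of $\T$. The $P_t$ therefore form a smooth vector bundle over $\T$. Its invertible elements form an open subset $G$, which is a Lie group acting smoothly on $E$. The image of $G$ in $\T$ is an open subgroup, hence equals $\T$. The kernel of $G\to\T$ is the group of units of the finite dimensional complex algebra $P_1$, so it is connected. Hence $G$ is connected and $\pi_1(G)\to\pi_1(\T)$ is onto. A maximal compact subgroup $G_c$ is a deformation retract of $G$, so it also maps onto $\T$.

The one-parameter subgroup $\Phi_s$ is central in $G$. Write its generator as $Y+B$, with $Y\in{\rm Lie}(G_c)$ and $B\in P_1$; then $[Y,B]=0$. Let $\pi_\lambda$ be the spectral idempotents of $B$. Put $B_1=\sum\ii\,{\rm Im}(\lambda)\pi_\lambda$ and $A=B_1-B$, so that $A$ has real eigenvalues. The group $\Phi_se^{sA}=\exp(sY)\exp(sB_1)$ is relatively compact in $G$, and by averaging it preserves a Hermitian metric. This group is the parallel transport of $\nabla_\xi-A$, which proves existence.

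Now let $A$ and $A'$ be any such endomorphisms of $E$ and $E'$. On the finite dimensional space of morphisms $E\to E'$, the operator $f\mapsto A'f-fA$ has real eigenvalues. There $\nabla_\xi f=0$, so this operator is minus the derivative along $\xi$ in $\Hom(E^u,E'^u)$, which is skew-Hermitian for the $L^2$ product. Hence it is zero. The case $f={\rm Id}$ gives uniqueness.
\end{proof}

By uniqueness, $A(E)$ depends only on the underlying basic holomorphic bundle, and it acts as a derivation on exterior powers. It is zero exactly when $E$ has a basic Hermitian metric.

\begin{lemma}\label{chern}
We have $\nu_1(E)=\nu_1(E^u)+\frac{\ii}{2\pi}\tr(A)\int_M\omega^n\wedge\eta$. If $A$ is nilpotent, then $\nu_2(E)=\nu_2(E^u)$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the Chern connection of a basic metric $h$ on $E^u$. We compute with $\nabla+A\eta$, whose curvature is $F_h+A\omega$ modulo $\eta$. This gives the first formula. For $A$ nilpotent and $n\geq2$, it shows that $\nu_2(E)-\nu_2(E^u)$ is a constant multiple of
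\[
J=\int_M\tr(A\,\ii\Lambda F_h)\,\omega^n\wedge\eta.
\]
In particular $J$ is independent of $h$.

Let $r=\rk E$, and for $\lambda>0$ let $h_\lambda$ be induced from $h$ by the holomorphic embedding $v\mapsto(\lambda^kA^kv)_{0\le k<r}$ of $E^u$ in $(E^u)^{\oplus r}$. The operator norm of $A$ for $h_\lambda$ is at most $1/\lambda$. Curvature decreases in holomorphic subbundles, so $\ii\Lambda F_{h_\lambda}\le C\,{\rm Id}$ with $C$ independent of $\lambda$. The integral of its trace is fixed, so its $L^1$ norm is bounded. Thus $|J|\le C'/\lambda$ for all $\lambda$, and $J=0$.
\end{proof}

\begin{prop}\label{ss}
A Higgs bundle $E$ of degree zero is semistable if and only if $A=A(E)$ is nilpotent and the pull-back of $E^u$ to $X$ is semistable.
\end{prop}

\begin{proof}
If $E$ is semistable, each generalized eigenbundle of $A$ is a direct summand and so has degree zero. By Lemma \ref{chern} its eigenvalue is zero. We may therefore assume throughout that $A$ is nilpotent.

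Let $\F$ be a sub-Higgs sheaf of $E$, of rank $k$. Theorem \ref{jordan}, applied to $\det\F\to\bigwedge^kE$ with zero Higgs fields, shows that $A$ preserves $\F$ and that $A(\det\F)=0$. Locally there is a function $w$ annihilated by $T^{0,1}$ with $\xi w=1$, and then $e^{-wA}$ is a local isomorphism $E^u\to E$. So the sub-Higgs sheaves of $E$ correspond to the $A$-invariant sub-Higgs sheaves of $E^u$. Corresponding sheaves have the same determinant, as $\tr(A|_\F)=0$. Pulling back to $X$ multiplies their degrees by $2n$. This proves the ``if'' part.

Suppose that the pull-back of $E^u$ is not semistable. The degrees of its subsheaves are bounded above (see \cite{LT}). Let $\delta_l$ be the supremum of the degrees of its Higgs subsheaves of rank $l$, and let $\delta=\max\delta_l>0$. Take the largest $k$ with $\delta_k=\delta$, and $\gamma\in(0,\delta]$ with $\delta_l\le\delta-\gamma$ for all $l>k$. If $\F,\F'$ are saturated Higgs subsheaves of rank $k$ and degree greater than $\delta-\gamma/2$, then
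\[
\deg(\F+\F')=\deg\F+\deg\F'-\deg(\F\cap\F')>\delta-\gamma .
\]
Hence $\F+\F'$ has rank $k$, and $\F=\F'$.

So there is exactly one such $\F$. It is therefore invariant under $e^{sA}$ and under the flows of $\xi$ and $\partial_y$. In a basic holomorphic frame, the meromorphic map to the Grassmannian defined by $\F$ is then constant along these flows. Thus $\F$ is the pull-back of an $A$-invariant sub-Higgs sheaf of $E^u$ of positive degree, and $E$ is not semistable.
\end{proof}

\section{The filtration theorem}

A \emph{harmonic filtration} of a Higgs bundle is a filtration by sub-Higgs bundles in which every successive quotient is isomorphic to the Higgs bundle of a simple harmonic bundle.

\begin{thm}\label{filt}
Let $E$ be a Higgs bundle admitting a basic Hermitian metric. Then $E$ is semistable with $\nu_1(E)=\nu_2(E)=0$ if and only if it has a harmonic filtration.
\end{thm}

A harmonic bundle has $K_h=0$, and its $\nu_k$ vanish by Chern--Weil theory and \eqref{stokes}. Extensions of semistable Higgs bundles of degree zero on $X$ are semistable. So the ``if'' part follows from Theorem \ref{gaud}(1) and Proposition \ref{ss}. In the rest of this section we prove the converse, for $E$ of rank $r$. We write $\Delta=\ii\Lambda_{\omega_X}\partial\db$.

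\subsection{The heat equation}

\begin{prop}\label{approx}
There are basic metrics $h_j$ on $E$ with $\sup|K_{h_j}|_{h_j}\to0$.
\end{prop}

\begin{proof}
Fix a basic metric $h_0$. By uniqueness, the solution $h(t)$ of \eqref{flow} on $\widetilde E$ is invariant under both flows, so it is basic.

Consider two families of metrics $k_1(t),k_2(t)$ on $\widetilde E$, and put
\begin{gather*}
s_i=\log(h_0^{-1}k_i),\qquad \Psi_i=k_i^{-1}\partial_tk_i+K_{k_i}+\epsilon s_i,\\
f=k_1^{-1}k_2,\qquad\tau=\tr f+\tr f^{-1}.
\end{gather*}
We have the standard inequality $\Delta\tr f\ge\tr\big(f(K_{k_1}-K_{k_2})\big)$; see \cite[Lemma 3.1]{Si1} or the proof of \cite[Proposition 2.3]{ZZZ}. Adding the same inequality for $f^{-1}$ gives
\[
(\Delta-\partial_t)\tau\ge\epsilon g'(1)-\tau\,(|\Psi_1|_{k_1}+|\Psi_2|_{k_2}),
\]
where $g(x)=\tr(e^{-xs_1}e^{xs_2})+\tr(e^{-xs_2}e^{xs_1})$. The function $g$ is a sum of exponentials with nonnegative coefficients, so $\log g$ is convex. As $g(0)=2r$ and $g(1)=\tau$, we obtain
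\begin{equation}\label{comp}
(\Delta-\partial_t)\tau\ge\tau\Big(\epsilon\log\frac{\tau}{2r}-|\Psi_1|_{k_1}-|\Psi_2|_{k_2}\Big).
\end{equation}

First take $k_1=h(t)$ and $k_2=h(t+c)$. The right side of \eqref{comp} is then at least $\epsilon(\tau-2r)$, so $\sup(\tau-2r)$ is at most $e^{-\epsilon t}$ times its initial value. Dividing by $c^2$ and letting $c\to0$ gives
\begin{equation}\label{decay}
\sup|K_{h(t)}+\epsilon\log(h_0^{-1}h(t))|^2\le e^{-\epsilon t}\sup|K_{h_0}|^2 .
\end{equation}

Next fix $\delta>0$. By Proposition \ref{ss} and Theorem \ref{gaud}(1), there is a metric $h'$ on $\widetilde E$, not necessarily basic, with $|K_{h'}|<\delta$. Take $k_1=h'$ and $k_2=h(t)$. The maximum principle applied to \eqref{comp} gives $\epsilon\log\tau\le\delta+\epsilon C$, where $C$ depends only on $h'$ and $h_0$. The triangle inequality in ${\rm GL}(r,\C)/{\rm U}(r)$ then gives, with a larger $C$,
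\[
\epsilon|\log(h_0^{-1}h(t))|\le\sqrt r\,\delta+\epsilon C.
\]
Choosing first $\delta$ small, then $\epsilon$ small, and then $t$ large in \eqref{decay}, we make $\sup|K_{h(t)}|$ as small as we wish.
\end{proof}

\subsection{Estimates for the Higgs field}

The next lemma is an adaptation of Simpson's estimate \cite[Lemma 2.7]{Si2}.

\begin{lemma}\label{theta}
Let $h$ be a basic metric on any Higgs bundle of rank $r$. Then $\sup|\Theta|$ is bounded in terms of $M$, $r$, $\sup|K_h|$ and the eigenvalues of $\Theta$. Moreover $\sup|N|^2\le C(r)\sup|K_h|$.
\end{lemma}

\begin{proof}
Write $\Theta=\sum_{l=0}^n\Theta_le_l$ with $e_0=\zeta$. Let $s$ be either of the holomorphic sections $\Theta$ and $N$. Its components commute with all $\Theta_l$. Since $\ii\Lambda F_h=K_h-\sum[\Theta_l,\Theta_l^*]$, the Bochner formula gives
\[
\Delta|s|^2\ge\sum_l|[\Theta_l^*,s]|^2-(2|K_h|+C_0)|s|^2 .
\]
Here $C_0$ comes from the curvature of $X$, and $C_0=0$ for $s=N$. A matrix $Q$ with eigenvalues $\lambda_i$ satisfies $|Q|^2-\sum|\lambda_i|^2\le C(r)|[Q,Q^*]|$ \cite{He}. Both claims follow by evaluating at a maximum of $|s|^2$, since $N=\Theta_0$ is nilpotent.
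\end{proof}

Thus for the metrics $h_j$ the field $\theta$ is uniformly bounded and $N\to0$ uniformly. Let $\nabla_j$ be the Chern connection of $h_j$ and $F_j$ its curvature. Put
\[
\phi_j=\theta+\theta^*,\qquad D_j=\nabla_j+\phi_j,\qquad R_j=F_j+[\theta,\theta^*],
\]
all adjoints and norms being taken for $h_j$. By \eqref{K}, $\Lambda R_j\to0$ uniformly, and $\Lambda F_j$ is uniformly bounded.

\subsection{Estimates for the curvature}

The curvature of $D_j$ is
\[
F_{D_j}=R_j+\big(\partial\theta+(\partial\theta)^*-(N+N^*)\omega\big),
\]
where $R_j$ is skew-Hermitian and the bracket is Hermitian. Let $n\ge2$. By \eqref{stokes} and $\nu_2(E)=0$, we have $\int\tr F_{D_j}^2\wedge\omega^{n-2}\wedge\eta=0$. By the Hodge--Riemann relations, the real part of this identity reads
\[
\int_M\big(|R_j|^2+2|\partial\theta|^2+n(n-1)|N+N^*|^2\big)=\int_M|\Lambda R_j|^2 .
\]
Consequently
\begin{equation}\label{L2}
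\|R_j\|_{L^2}\to0,\qquad\|F_{D_j}\|_{L^2}\to0 .
\end{equation}
For $n=1$ this is immediate, since then $\partial\theta=0$ and $R_j=(\Lambda R_j)\omega$.

We use two theorems of Uhlenbeck \cite[Theorems 1.3 and 1.5]{Uh}. First, a unitary connection on a Euclidean ball with $\|F\|_{L^p}$ small has a Coulomb gauge, in which its matrix $a$ satisfies $d^*a=0$ and $\|a\|_{W^{1,p}}\le C\|F\|_{L^p}$. Second, on a compact manifold, a sequence of unitary connections with $\|F\|_{L^p}$ bounded has a subsequence converging weakly in $W^{1,p}$, after gauge transformations of class $W^{2,p}$.

The following small-energy estimate is of the type used in \cite{UY}; we include a proof.

\begin{lemma}\label{Lp}
The norms $\|F_j\|_{L^p(M)}$ are bounded.
\end{lemma}

\begin{proof}
For $n=1$ we have $F_j=(\Lambda F_j)\omega$, so assume $n\ge2$. Let $B_\rho(x)$ be the ball of radius $\rho\le\rho_0$ about $x$ in a local transversal, where $\rho_0$ is small and fixed. We claim that for $\rho\le\rho'\le\rho_0$,
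\begin{equation}\label{mono}
\rho^{4-2n}\int_{B_\rho(x)}|F_j|^2\le C\rho'^{\,4-2n}\int_{B_{\rho'}(x)}|F_j|^2+C\rho'^{\,4},
\end{equation}
with $C$ independent of $j$ and $x$. This is trivial for $n=2$.

For $n\ge3$, choose holomorphic coordinates at $x$ and a potential $\psi=|z|^2+O(|z|^3)$ with $\omega=\ii\partial\db\psi$. The form $P=\tr(F_j^2)\wedge\omega^{n-3}/(n-3)!$ is closed. As multiples of the volume form,
\[
\omega\wedge P=(n-2)(|F_j|^2-|\Lambda F_j|^2),\qquad
\ii\,\partial\psi\wedge\db\psi\wedge P\le|\partial\psi|^2|F_j|^2 .
\]
The inequality is the first identity applied on the hyperplane $\ker\partial\psi$. Apply Stokes' theorem to $\ii\,\db\psi\wedge P$ on $\{\psi<t\}$, and use $|\partial\psi|^2\le\psi(1+C\sqrt\psi)$ and the bound on $\Lambda F_j$. For $I(t)=\int_{\psi<t}|F_j|^2$ we get
\[
(n-2)I(t)\le t(1+C\sqrt t)\,I'(t)+Ct^n .
\]
So the derivative of $e^{2C(n-2)\sqrt t}\,t^{2-n}I(t)$ is at least $-C't$. Integrating gives \eqref{mono}.

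By \eqref{L2}, Fubini's theorem and the bound on $\theta$, we have $\int_{B_{\rho'}(x)}|F_j|^2\le o(1)+C\rho'^{\,2n}$ uniformly in $x$. Since $\rho'$ is arbitrary, \eqref{mono} implies
\begin{equation}\label{small}
\rho_j^{4-2n}\int_{B_{4\rho_j}(x_j)}|F_j|^2\to0\qquad\text{whenever }\rho_j\to0,\ x_j\in M.
\end{equation}

Fix a small $\delta>0$. Let $\rho_j\le\rho_0$ be the largest radius such that
\[
\rho_j^{2p-2n}\int_{B_{\rho_j}(x)}|F_j|^p\le\delta^p\qquad\text{for all }x\in M.
\]
It suffices to show that $\inf\rho_j>0$. Otherwise $\rho_j\to0$ along a subsequence, and equality holds at some points $x_j$. Rescale holomorphic coordinates at $x_j$ by $1/\rho_j$, so that the rescaled K\"ahler metrics tend to the Euclidean one. On the Euclidean ball $B_3$, the rescaled curvatures have $L^p$ norm at most $C\delta$, and they tend to zero in $L^2$ by \eqref{small}. Their contractions with the Euclidean form tend to zero in $L^p$. On $B_2$ their $L^p$ norm is at least $\delta/2$.

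For $\delta$ small we can take Coulomb gauges on $B_3$. The connection matrices $a_j$ are bounded in $W^{1,p}$, so a subsequence converges uniformly. Then $d^*a_j=0$, $(da_j)^{0,2}=-(a_j\wedge a_j)^{0,2}$ and $\Lambda da_j$ all converge in $L^p(B_3)$. On skew-Hermitian $1$-forms these three operators together have injective symbol. Hence $a_j$ converges strongly in $W^{1,p}(B_2)$, and the curvatures converge in $L^p(B_2)$. Their limit is zero, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{filt}}

For Higgs bundles $E_j$ and a harmonic bundle $H$, we write $E_j\to H$ if there are $C^1$ bundle isomorphisms $u_j:H\to E_j$ with
\[
u_j^{-1}\DD_{E_j}u_j=\DD_H+b_j,\qquad b_j\to0\ \text{uniformly}.
\]
If this holds with $E_j=E$ for all $j$, we say that $E$ \emph{degenerates} to $H$. The theorem follows from the next two lemmas.

\begin{lemma}
The Higgs bundle $E$ degenerates to a harmonic bundle.
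\end{lemma}

\begin{proof}
Identify the Hermitian bundles $(E,h_j)$ with a fixed one. By Lemma \ref{Lp}, after gauge transformations and passage to a subsequence, $\nabla_j$ converges to some $\nabla$ weakly in $W^{1,p}$ and uniformly. The transformed fields $\theta_j$ are bounded and satisfy $\nabla_{j,\xi}\theta_j=0$ and $\db_j\theta_j=-N_j\omega$. By \eqref{ell} they are bounded in $W^{1,p}$, so we may assume that they converge in the same sense. Let $\phi$ be the limit of $\phi_j$.

By \eqref{L2}, the connection $\nabla+\phi$ is flat. By the K\"ahler identities (as in \cite[Section 4]{BK1}), $\nabla_j^*\phi_j$ is a linear combination of $\Lambda\db_j\theta_j=-nN_j$ and its adjoint. Hence $\nabla^*\phi=0$. In a local Coulomb gauge $\nabla=d+a$, the pair $(a,\phi)$ solves the elliptic system
\[
d^*a=0,\qquad da+a\wedge a+\phi\wedge\phi=0,\qquad\nabla\phi=0,\qquad\nabla^*\phi=0 .
\]
So it is smooth, and so are the transition functions between such gauges. We obtain a smooth harmonic bundle $H$. All gauge transformations used are in $W^{2,p}\subset C^1$, and $N_j\to0$. Thus $E$ degenerates to $H$.
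\end{proof}

\begin{lemma}
A Higgs bundle $E$ which degenerates to a harmonic bundle $H$ has a harmonic filtration.
\end{lemma}

\begin{proof}
As sections of $\Hom(H,E)$, the $u_j$ satisfy $\DD u_j=u_jb_j$. Lemma \ref{limit} gives a nonzero morphism $H\to E$. Hence there is a nonzero morphism $f:H_1\to E$ from a simple harmonic bundle $H_1$.

The maps $f_j=u_j^{-1}f:H_1\to H$ satisfy $\DD f_j=-b_jf_j$. By Lemma \ref{limit} again, after rescaling, a subsequence converges uniformly to a nonzero morphism $f_\infty:H_1\to H$. This morphism is flat and $H_1$ is simple, so it is injective on every fibre. The same then holds for $f_j$ with $j$ large, and hence for $f$. So $f(H_1)$ is a sub-Higgs \emph{bundle} of $E$.

Let $H'$ be the orthogonal complement of $f_\infty(H_1)$; it is a harmonic subbundle of $H$. For large $j$, the projections $p_j:H\to H'$ along $f_j(H_1)$ are defined and uniformly bounded, and $u_j$ induces an isomorphism $v_j:H'\to E/f(H_1)$. We have
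\[
v_j^{-1}\DD v_j=p_j(\DD_H+b_j)|_{H'}=\DD_{H'}+p_jb_j|_{H'} .
\]
Thus $E/f(H_1)$ degenerates to $H'$, and we conclude by induction on the rank.
\end{proof}

\section{Correspondence between flat bundles and Higgs bundles}

For a harmonic bundle $H$, put
\[
Z^*(H)=\ker D'\oplus\eta\wedge\ker D'\ \subset\ C^*(H)\ \subset\ A^*(M,H).
\]
The operators $D$ and $D''$ agree on $Z^*(H)$ and preserve it, because both send $\eta$ to $\omega$ and $D'\omega=0$. The wedge product maps $Z^*(H)\times Z^*(H')$ to $Z^*(H\otimes H')$.

\begin{lemma}\label{qi}
The inclusions of $Z^*(H)$ in $(A^*(M,H),D)$ and in $(C^*(H),D'')$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The complex $\ker D'$ is the direct sum of the harmonic forms and of ${\rm im}\,D'$, and the latter is acyclic by the $D'D''$-lemma. So $\ker D'\subset A_B^*(H)$ is a quasi-isomorphism for both $D$ and $D''$. Now map the exact sequence $0\to\ker D'\to Z^*(H)\to\ker D'[-1]\to0$ to the corresponding sequence for $C^*(H)$, with either differential. The five lemma and Theorem \ref{known}(3) finish the proof.
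\end{proof}

Let $\mathcal H$ be the category of semistable Higgs bundles which admit a basic Hermitian metric and have $\nu_1=\nu_2=0$.

\begin{thm}\label{main}
There is a $\C$-linear tensor equivalence $V\mapsto E(V)$ from the category of all flat bundles over $M$ to $\mathcal H$, with the following properties.
\begin{enumerate}
\item It preserves the underlying $C^\infty$ bundles, and it sends a harmonic bundle to its basic Higgs bundle.
\item There are natural isomorphisms $H^*(M,V)\cong H^*_{Dol}(E(V))$.
\item $E(V)$ has $N=0$ if and only if $V$ admits a basic Hermitian metric.
\end{enumerate}
\end{thm}

\begin{proof}
Define a category $\mathcal Z$ as follows. An object is a pair $(H,a)$, where $H$ is a harmonic bundle and $a\in Z^1(\End H)$ satisfies $Da+a\wedge a=0$. We require $a$ to be strictly triangular for some flag of harmonic subbundles. A morphism $(H,a)\to(H',a')$ is a flat map $f:H\to H'$ with $a'f=fa$. This category has tensor products and duals, and hence internal Hom objects.

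Write $a=\alpha+\eta N$. Since $Da=D''a$, the pair $(H,a)$ defines both a flat bundle $(H,D+a)$ and a Higgs bundle $(H,D''+a)$. The latter has the basic structure of $H$, the holomorphic structure $\db+\alpha^{0,1}$, and the fields $\theta+\alpha^{1,0}$ and $N$. It has a basic metric and a harmonic filtration, so it lies in $\mathcal H$ by Theorem \ref{filt}. We thus have tensor functors from $\mathcal Z$ to flat bundles and to Higgs bundles.

By Lemma \ref{qi}, induction along the flag and the five lemma, the inclusions
\begin{equation}\label{tw}
(A^*(M,H),D+a)\ \supset\ (Z^*(H),D+a)\ \subset\ (C^*(H),D''+a)
\end{equation}
are quasi-isomorphisms. The elements of $Z^0$ are the $D$-flat sections. So \eqref{tw} in degree zero, applied to Hom objects, shows that both functors are fully faithful.

We show by induction on the rank that each $E\in\mathcal H$ comes from $\mathcal Z$. By Theorem \ref{filt} there is an exact sequence $0\to E'\to E\to H''\to0$, with $H''$ simple harmonic and $E'\in\mathcal H$. By induction $E'\cong(H',D''+a')$. The orthogonal splitting for a basic metric commutes with $\nabla_\xi$. In this splitting, the off-diagonal part of the operator $D''$ of $E$ is a cocycle $b\in C^1(\Hom(H'',H'))$ for the differential $D''+a'$. By \eqref{tw},
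\[
b=z+(D''+a')u,\qquad z\in Z^1(\Hom(H'',H')),\quad u\in A_B^0(\Hom(H'',H')).
\]
Changing the splitting by $u$ identifies $E$ with the image of $(H'\oplus H'',a'+z)$. The same argument applies to a flat bundle, using a Jordan--H\"older filtration, Corlette's theorem and any smooth splitting.

Hence $\mathcal Z$ is equivalent to both categories. Property (1) holds by construction, and (2) is \eqref{tw}.

For (3), note that the derivative along $\xi$ in $(H,D+a)$ is $D_\xi+N$. If $N=0$, the harmonic metric of $H$ is basic for it. Conversely, its parallel transport is $\Phi_se^{-sN}$, where $\Phi_s$ is unitary for the harmonic metric. If it preserves some metric, then $e^{-sN}$ is bounded for $s\in\R$. As $N$ is nilpotent, this forces $N=0$.
\end{proof}

\begin{thm}\label{nometric}
A Higgs bundle $E$ is semistable with $\nu_1=\nu_2=0$ if and only if it has a harmonic filtration. The functor $E\mapsto(E^u,A(E))$ is an equivalence from the category of these bundles to the category of objects of $\mathcal H$, or equivalently of flat bundles, equipped with a nilpotent endomorphism.
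\end{thm}

\begin{proof}
By Proposition \ref{ss} and Lemma \ref{chern}, $E$ is semistable with $\nu_1=\nu_2=0$ if and only if $A(E)$ is nilpotent and $E^u\in\mathcal H$. The second assertion follows from this and Theorem \ref{jordan}; the inverse functor is $(E,A)\mapsto E_A$.

A flat bundle with a nilpotent endomorphism $A$ has an $A$-invariant filtration with simple quotients, and $A$ vanishes on these quotients. By Theorem \ref{main} this gives a harmonic filtration of $E^u$ which is also one of $E$. Conversely, suppose that $E$ has a harmonic filtration. By Theorem \ref{jordan}, $A(E)$ preserves it and vanishes on the quotients. So $A(E)$ is nilpotent, and $E^u\in\mathcal H$ by Theorem \ref{filt}.
\end{proof}

Theorem \ref{A} cannot be stated with basic Higgs bundles alone. Let $\mathcal S$ be the category of semistable basic Higgs bundles with $\nu_1=\nu_2=0$, and let $\mathcal S_0=\mathcal S\cap\mathcal H$.

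\begin{prop}\label{sharp}
The category of flat bundles is never $\C$-linearly tensor equivalent to $\mathcal S$. If $M$ is a Heisenberg nilmanifold, it is not $\C$-linearly tensor equivalent to $\mathcal S_0$ either.
\end{prop}

\begin{proof}
For flat bundles, ${\rm Ext}^1(1,1)=H^1(M,\C)$. Every such extension has $N=0$, since $d\alpha+N\omega=0$ with $\alpha$ basic and $N$ constant forces $N=0$ by \eqref{stokes}. By Theorem \ref{nometric}, the group ${\rm Ext}^1(1,1)$ in $\mathcal S$ is therefore $H^1(M,\C)\oplus\C$, the second summand recording $A$. So the dimensions differ.

Let $M$ be the quotient of the Heisenberg group by a lattice $\Gamma$, with its standard Sasakian structure. The Reeb orbits are closed and represent a generator of the centre of $\Gamma$. The iterated extensions of the trivial flat bundle form a Tannakian category whose group is the complex Heisenberg group. If such a flat bundle has a basic Hermitian metric, then its holonomy along a Reeb orbit is both unitary and unipotent, hence trivial. By Theorem \ref{main}(3), the iterated extensions of the unit in $\mathcal S_0$ thus come from representations of $\Gamma/{\rm centre}\cong\Z^{2n}$. Their Tannakian group is commutative, so the two categories are not equivalent.
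\end{proof}

For a concrete example with $N\ne0$, take such a nilmanifold, with $\omega=\ii\sum dz_l\wedge d\overline z_l$. Let $\varepsilon_{ij}$, $0\le i,j\le n+1$, be the elementary matrices. On the trivial bundle of rank $n+2$, the flat connection
\[
d+\sum_{l=1}^n\big(\varepsilon_{0l}\,dz_l-\ii\,\varepsilon_{l,n+1}\,d\overline z_l\big)+\varepsilon_{0,n+1}\,\eta
\]
corresponds to the Higgs bundle with holomorphic structure $\db-\ii\sum\varepsilon_{l,n+1}d\overline z_l$ and fields $\theta=\sum\varepsilon_{0l}dz_l$, $N=\varepsilon_{0,n+1}$.

\section{Moduli spaces}

Choose one $C^\infty$ bundle of rank $r$ in each isomorphism class. Let $\mathcal A$ be the disjoint union, over these bundles, of the sets of operators $\DD$ defining objects of $\mathcal S$, with the $C^\infty$ topology. For $E\in\mathcal A$, let $\gr E$ be the direct sum of the quotients of a harmonic filtration. It is well defined up to isomorphism, by Theorem \ref{nometric} and the Jordan--H\"older theorem. Two objects are \emph{$S$-equivalent} if their $\gr$ are isomorphic. Let $\mathcal M_{Dol}$ be the quotient space of $\mathcal A$ by this relation.

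Put $\mathcal M_B=\Hom(\pi_1(M),{\rm GL}(r,\C))/\!/{\rm GL}(r,\C)$, with its usual topology. The monodromy of the harmonic bundle $\gr E$ defines a map $m:\mathcal A\to\mathcal M_B$. By Theorem \ref{known}, it induces a bijection $\mathcal M_{Dol}\to\mathcal M_B$.

The coefficients of the characteristic polynomial of $\theta$ define the Hitchin map $\chi$. It takes values in the finite dimensional space of basic holomorphic sections of $\bigoplus_{k=1}^r{\rm Sym}^k\Lambda^{1,0}$. It is continuous, and $\chi(E)=\chi(\gr E)$.

\begin{thm}\label{moduli}
The map $\mathcal M_{Dol}\to\mathcal M_B$ is a homeomorphism, and $\chi$ is proper on $\mathcal M_{Dol}$.
\end{thm}

We need two lemmas, and the following remark. If representations $\varrho_j$ converge to $\varrho$, their flat bundles are given on a fixed finite good cover by constant transition matrices which converge. A partition of unity then gives, for large $j$, isomorphisms with the bundle of $\varrho$ which tend to the identity in these local frames. Under them the connections converge in $C^\infty$.

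The first lemma is the analogue of \cite[Lemma 2.8]{Si2}; compare \cite{Ka2}.

\begin{lemma}\label{cpt}
Let $H_j$ be harmonic bundles of rank $r$ with $\chi(H_j)$ bounded. After passing to a subsequence and applying smooth isomorphisms, their flat connections and their operators $\DD$ converge in $C^\infty$ to those of a harmonic bundle.
\end{lemma}

\begin{proof}
By Lemma \ref{theta}, the equivariant harmonic maps from the universal cover of $M$ to ${\rm GL}(r,\C)/{\rm U}(r)$ given by the metrics are uniformly Lipschitz. Conjugate the monodromies so that all these maps send a base point to the identity coset. Then the monodromies are bounded on generators, so a subsequence converges. By elliptic regularity, a further subsequence of the maps converges in $C^\infty_{loc}$ to an equivariant harmonic map. Now apply the remark above.
\end{proof}

\begin{lemma}\label{sep}
If $E_j\to H$ and $E_j\to H'$ with $H$ and $H'$ harmonic, then $H\cong H'$.
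\end{lemma}

\begin{proof}
Let $g_j=(u_j')^{-1}u_j:H\to H'$. Apply Lemma \ref{limit} to each $\bigwedge^kg_j$. After rescaling and passing to a subsequence, these maps converge to nonzero flat maps $G_k:\bigwedge^kH\to\bigwedge^kH'$.

Fix $x\in M$, and let $\sigma_1\ge\dots\ge\sigma_r>0$ be the singular values of $g_j(x)$. We may assume that the ratios $\sigma_{i+1}/\sigma_i$ converge. We may also assume that the orthonormal bases of singular vectors converge, to bases $v_i$ of $H_x$ and $v_i'$ of $H'_x$. Let $k_1<\dots<k_{q-1}$ be the indices where the limiting ratio is zero, and set $k_0=0$, $k_q=r$. Put
\[
U_l=\langle v_i:i>k_l\rangle\subset H_x,\qquad W_l=\langle v_i':i\le k_l\rangle\subset H_x' .
\]

Since $G_k(x)\ne0$, it is a multiple of the limit of $\bigwedge^kg_j(x)/(\sigma_1\cdots\sigma_k)$. Thus $G_{k_l}(x)$ has rank one and factors through an isomorphism $\det(H_x/U_l)\to\det W_l$. It is $\pi_1(M)$-equivariant. So $U_l$ and $W_l$ are subrepresentations, and these two characters are equal. In the same way, $G_{k_l+1}(x)$ factors through an equivariant isomorphism
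\[
\det(H_x/U_l)\otimes(U_l/U_{l+1})\longrightarrow\det W_l\otimes(W_{l+1}/W_l).
\]
Hence $U_l/U_{l+1}\cong W_{l+1}/W_l$ for all $l$. Both representations are semi-simple, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Split a harmonic filtration of $E\in\mathcal A$ smoothly, and rescale the summands by successive powers of a small parameter. This gives operators isomorphic to that of $E$ which converge in $C^\infty$ to that of $\gr E$.

We first prove that $m$ is continuous. Let $E_j$ converge to $E$ in $\mathcal A$. Applying the rescalings for $E$ to $E_j$, with parameters tending to zero slowly enough, we get $E_j\to\gr E$. On the other hand, $\chi(\gr E_j)=\chi(E_j)$ is bounded. By Lemma \ref{cpt}, any subsequence has a further subsequence along which $\gr E_j$ converges to a harmonic bundle $H'$, with $m(E_j)\to m(H')$. Rescaling each $E_j$ close enough to $\gr E_j$ shows that $E_j\to H'$. By Lemma \ref{sep}, $H'\cong\gr E$. Hence $m(E_j)\to m(E)$.

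Next take a convergent sequence in $\mathcal M_B$. The Kempf--Ness set consists of semi-simple representations and maps properly onto $\mathcal M_B$ \cite{Sc}. So a subsequence is represented by a convergent sequence of semi-simple representations $\varrho_j$. By the remark above, their flat bundles have metrics of bounded energy $\int|\phi|^2$. Harmonic metrics minimize the energy, so the Higgs fields $\theta_j$ of the corresponding harmonic bundles $H_j$ are bounded in $L^2$.

The $k$-th coefficient $q_{j,k}$ of $\chi(H_j)$ therefore has $\int|q_{j,k}|^{2/k}$ bounded. It lies in a fixed finite dimensional space, so $\chi(H_j)$ is bounded. By Lemma \ref{cpt}, a subsequence of the $H_j$ converges in $\mathcal A$ after isomorphisms. Thus every convergent sequence in $\mathcal M_B$ has a subsequence which lifts to a convergent sequence in $\mathcal A$. As $\mathcal M_B$ is metrizable, $m$ is a quotient map, and $\mathcal M_{Dol}\to\mathcal M_B$ is a homeomorphism.

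Finally, every point of $\mathcal M_{Dol}$ is represented by a harmonic bundle, so Lemma \ref{cpt} shows that $\chi$ is proper.
\end{proof}

The same proof applies if $\mathcal S$ is replaced by $\mathcal S_0$, by $\mathcal H$, or by the category of Theorem \ref{nometric}. All four categories have the same moduli space.

\end{document}
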